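\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Euler numbers of bow varieties]{Euler numbers of bow varieties of affine type A via cyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 14D21, 16G20}
\keywords{bow variety, Euler characteristic, torus fixed point, Jacobi triple product}

\begin{document}

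\begin{abstract}
We give a short proof of the formula of Gyenge and Rim\'anyi for the generating series of the Euler numbers of Cherkis bow varieties of affine type A. The proof starts from the defining equations and does not assume the classification of torus fixed points. Its main observation is that, for a single D5 brane on a line, stability makes the framing vector cyclic, after which the equations can be solved by hand. As a by-product, we recover the tangent weights at the fixed points from two telescoping sums.
\end{abstract}

\maketitle

\section{Introduction}

Bow varieties come from Cherkis's construction of instantons on ALF spaces \cite{Ch}. In the description of Nakajima and Takayama \cite{NT} they parametrize linear maps arranged along a brane diagram, which is a circle carrying $m\geq1$ NS5 branes and $n\geq1$ D5 branes. A diagram in standard form is specified by charge vectors $e\in\Z^n$, $f\in\Z^m$ and a dimension $d$. Gyenge and Rim\'anyi determined the Euler characteristics of the corresponding varieties $\M(d,e,f)$ in \cite[Theorem~1.1]{GR}. The purpose of this paper is to give an elementary proof of their theorem.

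\begin{theorem}[Theorem~\ref{thm:series}]\label{thm:main}
For all $e\in\Z^n$ and $f\in\Z^m$,
\begin{equation}\label{eq:main}
\sum_{d\geq0}\chi(\M(d,e,f))\,q^d=
\Biggl(\sum_{\substack{c\in\Z^{n\times m}\\ \sum_jc_{ij}=e_i,\ \sum_ic_{ij}=f_j}}
q^{\sum_{i,j}c_{ij}(c_{ij}-1)/2}\Biggr)
\prod_{l\geq1}\frac1{(1-q^l)^{nm}}.
\end{equation}
\end{theorem}

The proof in \cite{GR} counts generalized Maya diagrams through a core-quotient decomposition. Its geometric content lies in a quoted theorem of Nakajima \cite[Theorem~A.5]{Na}, according to which these diagrams label the torus fixed points; that theorem in turn builds on the structure theory of \cite{NT}. Rim\'anyi and Shou \cite{RS} recast the classification in terms of tie diagrams and butterfly diagrams, and Stroppel and Wehrhan \cite{SW} gave a detailed account of the fixed points in finite type A, following Nakajima. Recent work in affine type \cite{LR} also takes the classification as an input.

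Our proof includes the classification. Beyond the usual linear algebraic definition of a bow variety, it uses one general fact \cite{BB}: if $\C^*$ acts algebraically on a complex variety $Y$, then
\begin{equation}\label{eq:loc}
\chi(Y)=\chi(Y^{\C^*}).
\end{equation}
There are three steps.

First, a fixed point of a suitable $\C^*$-action splits into $n$ pieces, each living on a line with a single D5 brane. This passage to the universal cover is Nakajima's idea \cite[Proposition~4.1 and Appendix~A]{Na}; see also \cite[Section~3.2]{GR}.

Second, we solve the equations on such a line, and this is where the simplification lies. Stability forces the framing vector to be cyclic. The equation at the D5 brane then becomes a recursion determined by one covector, which must be cyclic too. Hence every vector space in the diagram has the form $\C[z]/(z^k)$, and every map is forced. We need no Hanany--Witten transitions, rank or dimension formulas, smoothness, or results on quiver varieties.

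Third, the result says that each possible tie between a D5 and an NS5 brane is present or absent, independently of the others. So the generating series over all $d,e,f$ is an infinite product, and Jacobi's triple product identity gives its coefficients.

\smallskip

The same normal form yields a short proof of another main result of Gyenge and Rim\'anyi, the expression of the tangent space at a fixed point as a sum over $01$-pairs \cite[Theorem~6.8]{GR}. They obtain it by adapting the finite type argument of Foster and Shou \cite[Theorem~3.2]{FS}. We do not revisit its Young diagram form or the refined series of \cite{GR}.

Section~\ref{sec:bow} contains the definitions. The fixed points are found in Section~\ref{sec:fixed} and counted in Section~\ref{sec:series}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tangent}, on tangent spaces, is not needed for that proof.

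\section{Brane diagrams and their bow varieties}\label{sec:bow}

\subsection{Brane diagrams}
The 5-branes of a brane diagram cut the circle into arcs, called D3 branes, and each D3 brane $X$ has a multiplicity $d_X$. We write $G^-$ and $G^+$ for the D3 branes to the left and to the right of a 5-brane $G$. In a \emph{standard} diagram the NS5 branes $F_j$ and the D5 branes $E_i$ occur in the order $F_1,\dots,F_m,E_1,\dots,E_n$, and the multiplicities are encoded by
\[
d=d_{E_1^-},\qquad e_i=d_{E_i^+}-d_{E_i^-},\qquad f_j=d_{F_j^-}-d_{F_j^+}.
\]
We also use diagrams on a line, with infinitely many 5-branes and finitely many nonzero multiplicities.

\subsection{Bow varieties}
A \emph{representation} of a diagram consists of
\begin{itemize}
\item for each D3 brane $X$, a vector space $V_X$ of dimension $d_X$ with an endomorphism $B$;
\item for each NS5 brane $F$, maps $C\colon V_{F^+}\to V_{F^-}$ and $D\colon V_{F^-}\to V_{F^+}$ with
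\begin{equation}\label{eq:NS5}
CD=B,\qquad DC=B;
\end{equation}
\item for each D5 brane $E$, a map $A\colon V_{E^+}\to V_{E^-}$, a vector $a\in V_{E^-}$ and a covector $b\in V_{E^+}^*$ with
\begin{equation}\label{eq:D5}
AB-BA=ab.
\end{equation}
\end{itemize}
At each D5 brane we further require:
\begin{enumerate}
\item[(S1)] the only $B$-invariant subspace of $\ker A\cap\ker b$ is $0$;
\item[(S2)] the only $B$-invariant subspace containing $\im A$ and $a$ is $V_{E^-}$.
\end{enumerate}
These are the conditions of \cite[Section~2.2]{GR}, with the sign of $D$ reversed. By \eqref{eq:NS5}, the maps $C$ and $D$ commute with $B$. If $a=0$ and $b=0$, then so does $A$; its kernel and image are then $B$-invariant, and (S1), (S2) say exactly that $A$ is bijective.

\begin{definition}\label{def:stable}
A family of subspaces $S_X\subset V_X$ is \emph{saturated} if it is invariant under all $B,C,D$, and at every D5 brane $a\in S_{E^-}$ and $S_{E^+}=A^{-1}(S_{E^-})$. A representation $V$ is \emph{stable} if its only saturated family is $V$ itself.
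\end{definition}

The bow variety $\M$ is the quotient of the space of stable representations by $\mathcal G=\prod_XGL(V_X)$, so its points are their isomorphism classes. For a standard diagram it is denoted by $\M(d,e,f)$. It is understood to be empty if $\sum e_i\neq\sum f_j$ or some $d_X$ is negative.

\begin{remark}
Definition~\ref{def:stable} is the usual form of GIT stability for the determinant character of $\mathcal G$, namely condition $(\nu2)$ of \cite[Section~2.4]{NT}; see also \cite[Section~2.1]{FS}. That condition forbids proper invariant families $S$ which contain all the $a$ and for which each $A$ induces a bijection $V_{E^+}/S_{E^+}\to V_{E^-}/S_{E^-}$. We have asked only for an injection. Surjectivity is automatic, since $S_{E^-}+\im A$ is $B$-invariant by \eqref{eq:D5} and so equals $V_{E^-}$ by (S2).
\end{remark}

The following fact is standard.

\begin{lemma}\label{lem:free}
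A stable representation has no automorphism other than the identity.
\end{lemma}

\begin{proof}
Let $g$ be an automorphism. The family $\ker(g-1)$ is invariant under $A,B,C,D$ and contains every $a$. As $b$ vanishes on $\im(g-1)$, the subspace $\ker A\cap\im(g-1)$ is $B$-invariant by \eqref{eq:D5}, hence zero by (S1). Thus $(g-1)Av=0$ implies $(g-1)v=0$. So $\ker(g-1)$ is saturated, and $g=1$.
\end{proof}

\section{A circle action and its fixed points}\label{sec:fixed}

\subsection{Passing to the universal cover}
Take any brane diagram on the circle, and single out one NS5 brane $F_*$. Writing $a_i,b_i$ for the data at $E_i$ and $C_*,D_*$ for those at $F_*$, let $t\in\C^*$ act on $\M$ by
\begin{equation}\label{eq:action}
a_i\mapsto t^ia_i,\qquad b_i\mapsto t^{-i}b_i,\qquad C_*\mapsto t^{-n}C_*,\qquad D_*\mapsto t^nD_*,
\end{equation}
all other maps being unchanged. Let $\Lambda_i$ be the universal cover of the diagram, with all D5 branes erased except one lift of $E_i$.

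\begin{lemma}\label{lem:cover}
The fixed points of \eqref{eq:action} correspond bijectively to the $n$-tuples of isomorphism classes of stable representations of $\Lambda_1,\dots,\Lambda_n$ whose dimensions over all the lifts of $X$ add up to $d_X$, for every D3 brane $X$.
\end{lemma}

\begin{proof}
Let $x$ represent a fixed point. By Lemma~\ref{lem:free} there is a unique $\rho(t)\in\mathcal G$ with $\rho(t)x=t\cdot x$. The graph of $\rho$ is a closed subgroup of $\C^*\times\mathcal G$, so $\rho$ is an algebraic homomorphism, that is, a grading $V_X=\bigoplus_{w\in\Z}V_X^w$. Here $a_i$ has degree $i$, the covector $b_i$ vanishes outside degree $i$, the maps $D_*$ and $C_*$ shift degrees by $n$ and $-n$, and all other maps preserve degrees. Conversely, a stable representation with such a grading gives a fixed point. Isomorphisms respect the gradings, because $\rho$ is unique.

Cut the circle at $F_*$. The universal cover consists of copies of the resulting interval, numbered by $k\in\Z$ from left to right. For each $i=1,\dots,n$, place $V_X^{i+kn}$ on the $k$th copy of $X$. This identifies graded solutions of \eqref{eq:NS5}, \eqref{eq:D5} with $n$-tuples of solutions $V^{(i)}$ on the cover, where in $V^{(i)}$ we have $a=0$ and $b=0$ except at the $0$th copy of $E_i$.

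Each of (S1), (S2) and stability can be tested on one object: the largest subspace as in (S1), the smallest subspace as in (S2), and the smallest saturated family. These objects are unchanged when the maps are rescaled, so $\rho(t)$ preserves them and they are graded. Hence the three conditions hold for $V$ if and only if they hold for every $V^{(i)}$.

Finally, at a D5 brane with $a=0$ and $b=0$ the conditions say that $A$ is an isomorphism commuting with $B$. We may therefore identify the two sides and erase the brane, which does not affect saturated families. This turns $V^{(i)}$ into an arbitrary stable representation of $\Lambda_i$.
\end{proof}

\subsection{Case of one D5 brane}

\begin{proposition}\label{prop:line}
Consider a line with one D5 brane $E$ and infinitely many NS5 branes on either side. Its stable representations, of all dimensions and up to isomorphism, correspond bijectively to the finite sets $I$ of NS5 branes. In the representation attached to $I$,
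\[
\dim V_X=\#\{F\in I: X\text{ lies between }E\text{ and }F\}.
\]
\end{proposition}

\begin{proof}
Write a representation as
\[
\cdots\rightleftarrows L_2\rightleftarrows L_1\rightleftarrows L_0
\xleftarrow{\ A\ }
R_0\rightleftarrows R_1\rightleftarrows R_2\rightleftarrows\cdots,
\]
and put $l_k=\dim L_k$, $r_k=\dim R_k$, $l=l_0$, $r=r_0$. Call the maps $L_k\to L_{k+1}$ and $R_k\to R_{k+1}$ \emph{outward}, and their partners \emph{inward}. On $L_0$ the operator $B^k$ factors through $L_k$, which vanishes for large $k$. So $B$ is nilpotent on $L_0$, and likewise on $R_0$.

\emph{Stability.} Let $L'=\C[B]a$ and $R'=A^{-1}(L')$. The subspace $R'$ is $B$-invariant because $ABv=BAv+b(v)a$. Together with their successive outward images, $L'$ and $R'$ form a saturated family, since an outward map followed by its partner is $B$. Every saturated family contains this one. Therefore the representation is stable if and only if $L_0=\C[B]a$ and all outward maps are surjective. We assume this from now on.

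\emph{The D5 brane.} We may take $L_0=\C[z]/(z^l)$, with $B=z$ and $a=1$; then (S2) holds. Write
\[
Av=\sum_{p=0}^{l-1}\varphi_p(v)z^p,\qquad \varphi_{-1}=b.
\]
Equation \eqref{eq:D5} reads $\varphi_{p-1}=\varphi_pB$ for $0\leq p<l$. So its solutions $(A,b)$ are parametrized by the single covector $\varphi=\varphi_{l-1}$. A $B$-invariant subspace is killed by $A$ and $b$ exactly when it is killed by $\varphi$. Hence (S1) says that $\varphi,\varphi B,\varphi B^2,\dots$ span $R_0^*$. As $B$ is nilpotent, there is exactly one such triple $(R_0,B,\varphi)$ up to isomorphism: $R_0=\C[z]/(z^r)$, with $B=z$ and $\varphi$ the coefficient of $z^{r-1}$.

\emph{The NS5 branes.} The outward maps are surjective and commute with $B$. So $l_{k+1}\leq l_k$, and we may take $L_k=\C[z]/(z^{l_k})$ with the natural projections as outward maps. By \eqref{eq:NS5} the inward map $L_{k+1}\to L_k$ must be multiplication by $z$. This is well defined if and only if $l_k\leq l_{k+1}+1$, and then both equations \eqref{eq:NS5} hold. The same applies to the $R_k$.

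Thus a stable representation exists precisely when each outward step lowers the dimension by $0$ or $1$, and it is then unique. We let $I$ be the set of NS5 branes at which the dimension drops.
\end{proof}

\subsection{Ties}
A \emph{tie} is a path on the circle from a D5 brane to an NS5 brane which keeps one direction and may make any number of full turns. The ties starting at $E_i$ correspond to the NS5 branes of $\Lambda_i$. So Lemma~\ref{lem:cover} and Proposition~\ref{prop:line} give Nakajima's classification, in the language of \cite{RS}.

\begin{corollary}\label{cor:ties}
The fixed points of \eqref{eq:action} correspond bijectively to the finite sets of ties which together pass over each D3 brane $X$ exactly $d_X$ times. \qed
\end{corollary}

The monomials $z^p$ in the proof of Proposition~\ref{prop:line} are the vertices of the butterfly diagrams of \cite{RS}.

\section{Generating series}\label{sec:series}

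We need Jacobi's triple product identity, and recall one of its classical proofs.

\begin{lemma}\label{lem:jacobi}
For $|q|<1$ and $y\neq0$,
\[
\Theta(y):=\prod_{k\geq0}(1+yq^k)(1+y^{-1}q^{k+1})
=\sum_{c\in\Z}y^cq^{c(c-1)/2}\cdot\prod_{l\geq1}\frac1{1-q^l}.
\]
\end{lemma}

\begin{proof}
Since $\Theta(y)=y\,\Theta(qy)$, the coefficient of $y^c$ is $q^{c(c-1)/2}$ times that of $y^0$. The latter counts pairs of sequences $k_1>\dots>k_p\geq0$ and $k'_1>\dots>k'_p\geq0$ of equal length, with weight $q^{\sum_s(k_s+k'_s+1)}$. Such pairs are the Frobenius coordinates of partitions, and the exponent is the size of the partition.
\end{proof}

\begin{theorem}\label{thm:series}
With $x^e=\prod_ix_i^{e_i}$ and $y^f=\prod_jy_j^{f_j}$ we have
\begin{equation}\label{eq:product}
\sum_{d,e,f}\chi(\M(d,e,f))\,q^dx^ey^f=\prod_{i=1}^n\prod_{j=1}^m\Theta(x_iy_j).
\end{equation}
Consequently \eqref{eq:main} holds for all $e\in\Z^n$ and $f\in\Z^m$.
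\end{theorem}

\begin{proof}
Consider a tie from $E_i$ to $F_j$ with $k\geq0$ full turns. It affects only the charges of its two endpoints. If it runs to the right, it adds $1$ to $e_i$ and $f_j$, and $k$ to $d$. If it runs to the left, it adds $-1$ to $e_i$ and $f_j$, and $k+1$ to $d$. Hence the right side of \eqref{eq:product} has one binomial factor for each tie, and is the generating series of all finite sets of ties. By Corollary~\ref{cor:ties}, its coefficient of $q^dx^ey^f$ is the number of fixed points in $\M(d,e,f)$. By \eqref{eq:loc}, this finite number is the Euler characteristic.

Now expand each $\Theta(x_iy_j)$ by Lemma~\ref{lem:jacobi}, with summation index $c_{ij}$. The coefficient of $x^ey^f$ is the right side of \eqref{eq:main}.
\end{proof}

\begin{example}
For $e=(-1,-2,2)$ and $f=(-1,0)$ the series \eqref{eq:main} is
\[
(q^3+2q^4+2q^5+\cdots)(1+6q+27q^2+\cdots)=q^3+8q^4+41q^5+\cdots.
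\]
This agrees with the $41$ fixed points recorded for $d=5$ in \cite[Figure~1]{GR}.
\end{example}

\begin{remark}
The product \eqref{eq:product} is the character of the infinite wedge space, whose basis Nakajima matched with the fixed points \cite{Na}. The core-quotient decomposition of \cite{GR} is a bijective form of Lemma~\ref{lem:jacobi}, applied to each pair $(i,j)$.
\end{remark}

\section{Tangent spaces in equivariant K-theory}\label{sec:tangent}

\subsection{The torus and the formula}
Let the diagram be standard, and put $h=t_1t_2$. The torus $T$ with coordinates $t_1,t_2,u_1,\dots,u_n$ acts on $A,B,C,D,a_i,b_i$ with weights $1,h,t_1,t_2,u_i^{-1},hu_i$ respectively. It has the same fixed points as \eqref{eq:action}. Indeed, $T$ is connected and preserves that finite set. Conversely, rescaling the spaces between consecutive NS5 branes shows that $t^m\in\C^*$ acts on $\M$ as an element of $T$.

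At a fixed point $x$ the spaces $V_X$ are $T$-modules, which we identify with their characters. Write $V_\pm$ for the spaces on the two sides of a 5-brane. The deformation complex (\cite[Section~2.5]{NT}, \cite[Section~3.2]{RS}) gives
\begin{equation}\label{eq:complex}
\begin{split}
T_x\M={}&\sum_{E_i}\bigl((1-h)V_+^*V_-+hu_iV_+^*+u_i^{-1}V_-+hV_-^*V_-+hV_+^*V_+\bigr)\\
&+\sum_{F_j}\bigl(t_1V_+^*V_-+t_2V_-^*V_+\bigr)-(1+h)\sum_XV_X^*V_X.
\end{split}
\end{equation}

Number the NS5 branes of $\Lambda_i$ by $s\in\Z$ from left to right, so that its D5 brane lies between $0$ and $1$. Put $M_i(s)=1$ if $s\leq0$ is tied to $E_i$ or $s\geq1$ is not, and $M_i(s)=0$ otherwise. The sequences $M_i$ are the rows of the Maya diagram of $x$. Define
\[
\sigma_i(s)=\sum_{s'\leq s}M_i(s'),\qquad P_i(s)=u_i\,t_1^s\,h^{-\sigma_i(s)}.
\]
A \emph{$01$-pair} consists of entries $M_i(s)=0$ and $M_{i'}(s')=1$ with $s\equiv s'\pmod m$, such that either $s>s'$, or $s=s'$ and $i<i'$. Its \emph{weight} is $w=P_i(s)/P_{i'}(s')$.

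\begin{theorem}[{\cite[Theorem~6.8]{GR}}]
We have $T_x\M=\sum_{01\text{-pairs}}(w+hw^{-1})$.
\end{theorem}

\subsection{Proof of the formula}
Put $\kappa=1-h^{-1}$ and $v_i=u_ih^{e_i}$. At an NS5 brane set
\[
\xi=V_+-t_1V_-,\qquad \eta=t_2^{-1}V_--V_+.
\]

\emph{Characters on one line.} Consider $\Lambda_i$ and drop the index $i$, so that $e=r-l$. In the normal form of Proposition~\ref{prop:line}, $\varphi_p$ is the coefficient of $z^{p+e}$. So all maps are equivariant when $z^p\in L_k$ has weight $ut_1^{-k}h^{-p}$ and $z^p\in R_k$ has weight $vt_2^{-k}h^{-p}$. A space between the NS5 branes $s$ and $s+1$ has dimension $\sigma(s)$ if it is left of the D5 brane, and $e-s+\sigma(s)$ if it is right of it. With $\lambda(s)=ut_1^s$ and $\mu(s)=vt_2^{-s}$, its character is therefore
\begin{equation}\label{eq:char}
(\lambda(s)-P(s))/\kappa\quad\text{on the left},\qquad(\mu(s)-P(s))/\kappa\quad\text{on the right}.
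\end{equation}
Since $t_1P(s-1)=h^{M(s)}P(s)$, at the NS5 brane $s$ we get
\begin{equation}\label{eq:xieta}
\begin{aligned}
\xi&=hMP,&\eta&=(1-M)P-\lambda&&(s\leq0),\\
\xi&=hMP-h\mu,\qquad&\eta&=(1-M)P&&(s\geq1).
\end{aligned}
\end{equation}

\emph{Regrouping and duality.} Return to the circle. By \eqref{eq:char} with $s=0$, at $E_i$ we have
\begin{equation}\label{eq:jump}
u_i-\kappa V_-=v_i-\kappa V_+,
\end{equation}
because the other lines contribute equally to both sides. Distribute the last sum of \eqref{eq:complex} by subtracting $V_+^*V_++hV_-^*V_-$ at each 5-brane. Using \eqref{eq:jump} we obtain
\begin{equation}\label{eq:regroup}
T_x\M=\sum_{F_j}\eta^*\xi+\sum_{E_i}\bigl(u_i^{-1}V_-+hv_iV_+^*\bigr).
\end{equation}
Each summand $\tau$ satisfies $\tau-h\tau^*=(h-1)(V_+^*V_+-V_-^*V_-)$. For $F_j$ this follows by expanding, and for $E_i$ by multiplying \eqref{eq:jump} with its dual. Summing around the circle gives $T_x\M=h(T_x\M)^*$.

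\emph{Telescoping.} Let $\alpha=(i,k)$ denote the lift of $E_i$ between the NS5 branes $km$ and $km+1$. Let $V^\alpha$ be $V^{(i)}$ translated so that its D5 brane is $\alpha$, with the same weights. Accordingly $u_\alpha=u_i$, $M_\alpha(s)=M_i(s-km)$, and so on. Each $V_X$ is the sum of all the $V^\alpha$ over any one lift of $X$. Hence \eqref{eq:regroup} is the sum, over pairs $(\alpha,\beta)$ up to simultaneous translation, of
\[
N(\alpha,\beta)=\sum_{s\in\Z}\eta_\alpha(s)^*\xi_\beta(s)+u_\alpha^{-1}V^\beta_{\alpha^-}+hv_\beta\bigl(V^\alpha_{\beta^+}\bigr)^*.
\]
Order the lifts from left to right and suppose $\alpha\leq\beta$. No $s$ is both left of $\alpha$ and right of $\beta$, so \eqref{eq:xieta} gives
\[
\sum_s\eta_\alpha^*\xi_\beta=h\sum_s(1-M_\alpha)M_\beta\frac{P_\beta}{P_\alpha}
-\sum_{s\text{ left of }\alpha}\lambda_\alpha^{-1}\xi_\beta
-h\sum_{s\text{ right of }\beta}\mu_\beta\,\eta_\alpha^*.
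\]
By the definitions of $\xi$ and $\eta$, the last two sums telescope to $u_\alpha^{-1}V^\beta_{\alpha^-}$ and $v_\beta(V^\alpha_{\beta^+})^*$. Therefore
\[
N(\alpha,\beta)=h\sum_s(1-M_\alpha)M_\beta\frac{P_\beta}{P_\alpha}.
\]
So $N(\alpha,\alpha)=0$, and the pairs $\alpha<\beta$ contribute exactly $\sum_{01\text{-pairs}}hw^{-1}$.

Finally, for any $\alpha=(i,k)$ and $\beta=(i',k')$, every monomial of $N(\alpha,\beta)$ is $u_{i'}u_i^{-1}t_1^{m(k-k')}$ times a power of $h$. Thus a monomial determines whether $\alpha<\beta$ or $\alpha>\beta$, and $w\mapsto hw^{-1}$ exchanges the two cases. Since $T_x\M=h(T_x\M)^*$, the pairs $\alpha>\beta$ contribute $\sum_{01\text{-pairs}}w$. \qed

\begin{example}
In $\M(5,(0,3),(-1,4))$, tie $E_1$ to $s=-3,-1,2,4$ and $E_2$ to $s=1,2,4$. There are three $01$-pairs, whose weights are $u_2u_1^{-1}$ times $t_1^3t_2$, $t_1^5t_2$ and $t_1^4t_2^2$. This gives the first of the five characters listed at the start of \cite[Section~6]{GR}.
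\end{example}

\begin{thebibliography}{9}

\bibitem{BB}
A.~Bia{\l}ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology \textbf{12} (1973), 99--103.

\bibitem{Ch}
S.~Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. \textbf{306} (2011), 449--483.

\bibitem{FS}
A.~Foster and Y.~Shou, \emph{Tangent weights and invariant curves in type A bow varieties}, SIGMA \textbf{21} (2025), 016.

\bibitem{GR}
\'A.~Gyenge and R.~Rim\'anyi, \emph{Fixed point counts and motivic invariants of bow varieties of affine type A}, with an appendix by G.~Harcos, arXiv:2409.03859.

\bibitem{LR}
J.~Lyu and R.~Rim\'anyi, \emph{Goresky--MacPherson duality for bow varieties of affine type A}, arXiv:2611.37714.

\bibitem{Na}
H.~Nakajima, \emph{Towards geometric Satake correspondence for Kac--Moody algebras---Cherkis bow varieties and affine Lie algebras of type A}, arXiv:1810.04293.

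\bibitem{NT}
H.~Nakajima and Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A}, Selecta Math. \textbf{23} (2017), 2553--2633.

\bibitem{RS}
R.~Rim\'anyi and Y.~Shou, \emph{Bow varieties---geometry, combinatorics, characteristic classes}, arXiv:2012.07814.

\bibitem{SW}
C.~Stroppel and T.~Wehrhan, \emph{Existence and orthogonality of stable envelopes for bow varieties}, arXiv:2312.03144.

\end{thebibliography}

\end{document}
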